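\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\title{A short proof of the size-Ramsey bound for structurally sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size-Ramsey number of a graph $H$ is the least number of edges needed to force a monochromatic copy of $H$. Dragani\'c, Kaufmann, Munh\'a Correia, Petrova and Steiner proved that for $n$-vertex graphs of constant maximum degree $\Delta$ and treewidth $t$ it is $O(nt\log n)$, and that it is $\tilde O(nt^{1-1/\Delta})$ once $t=\Omega(e^{\sqrt{\log n}})$. We give a short, elementary proof of the bound $O(nt^{1-1/\Delta}\log^{1/\Delta}t)$ for all $t\ge2$, which contains both statements. The proof uses no sparse regularity lemma, regularity inheritance or containers, and it does not assume the case of constant treewidth. Its main tool is a convexity inequality which gives every subgraph of a random graph a dense model that is accurate even on very small sets.
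\end{abstract}

\section{Introduction}

By Ramsey's theorem~\cite{Ram}, coloring the edges of a large enough complete graph with $k$ colors always produces a monochromatic copy of a prescribed graph $H$. Often a much sparser \emph{host} graph does the same job. The \emph{size-Ramsey number} $\hat r_k(H)$, defined by Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS}, is the fewest edges that such a host can have.

For bounded-degree graphs which resemble trees, linearly many edges suffice. This was shown for paths by Beck~\cite{Beck} and for trees by Friedman and Pippenger~\cite{FP}. It was extended to constant treewidth by Kam\v cev, Liebenau, Wood and Yepremyan~\cite{KLWY} for two colors, and by Berger et al.~\cite{Berger} for any number. A degree bound alone is not enough, as R\"odl and Szemer\'edi~\cite{RS} showed; see Tikhomirov~\cite{Tik} for a stronger lower bound.

For arbitrary $n$-vertex graphs of maximum degree $\Delta$, Kohayakawa, R\"odl, Schacht and Szemer\'edi~\cite{KRSS} obtained the upper bound $O(n^{2-1/\Delta}\log^{1/\Delta}n)$. The exponent has since been lowered several times~\cite{AB,DP}, most recently to $2-2/\Delta+O(\Delta^{-2})$ by Campos, Dahia, Marciano and Mota~\cite{CDMM}, who combine a new container lemma with Szemer\'edi's regularity lemma.

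Dragani\'c, Kaufmann, Munh\'a Correia, Petrova and Steiner~\cite{DKMPS} connected the two regimes. For graphs $H$ which also have treewidth $t=t(n)$, they proved that $\hat r_k(H)=O(nt\log n)$, and that $\hat r_k(H)=\tilde O(nt^{1-1/\Delta})$ if $t=\Omega(e^{\sqrt{\log n}})$. Their argument starts from the theorem of Berger et al., applies a form of the sparse regularity lemma, and then adapts the regularity inheritance and embedding machinery of~\cite{KRSS}. Our purpose is to give a proof which needs none of these. It yields slightly more.

\begin{thm}\label{thm:main}
Fix $k,\Delta\in\mathbb N$ and let $2\le t\le n$. There is a graph with $O(nt^{1-1/\Delta}\log^{1/\Delta}t)$ edges such that, in each of its $k$-colorings, one color class contains every $n$-vertex graph $H$ of maximum degree at most $\Delta$ and treewidth at most $t$. In particular, every such $H$ satisfies
\[
\hat r_k(H)=O\big(nt^{1-1/\Delta}\log^{1/\Delta}t\big).
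\]
\end{thm}

Since $\log t\le\min\{t,\log n\}$, this bound is both $O(nt)$ and $\tilde O(nt^{1-1/\Delta})$, so both results of~\cite{DKMPS} follow. Constant $t$ gives the linear bound of~\cite{Berger}, and $t=n$ gives the bound of~\cite{KRSS}. We do not improve the exponent, and for $t$ close to $n$ the bound of~\cite{CDMM} is stronger. Graphs in a proper minor-closed class, such as planar graphs, have treewidth $O(\sqrt n)$~\cite{AST}, so we also recover the following application from~\cite{DKMPS}.

\begin{thm}
Fix $k,\Delta\in\mathbb N$ and a proper minor-closed class. Every $n$-vertex graph $H$ in the class with maximum degree at most $\Delta$ satisfies $\hat r_k(H)=O(n^{3/2-1/(2\Delta)}\log^{1/\Delta}n)$.
\end{thm}

As in~\cite{CNT,DKMPS,HS}, our host is a bounded-degree graph $R$ in which each vertex is replaced by $N$ vertices and each edge by a random-like bipartite graph of density $p$. The simplification lies in the analysis. We show that every color class has a \emph{dense model}, a $[0,1]$-valued function with nearly the same normalized density between \emph{all} pairs of sets of size $p^{\Delta-1}N$. This is the typical size of the common neighborhood of $\Delta-1$ vertices. Hence, when counting copies of $H$, we can move any one edge from the sparse graph to its model, and regularity is only ever needed in the dense setting. The graph $R$ is obtained by applying Ramsey's theorem along a random walk in an expander. Besides Ramsey's theorem and Chernoff's bound, the only result we use without proof is the tree embedding theorem of~\cite{FP}.

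\medskip
\textbf{Organization.} Section~\ref{sec:structure} partitions $H$ along a small tree of bounded degree. Section~\ref{sec:proof} develops the tools, deduces Theorem~\ref{thm:main} from two key lemmas, and proves those lemmas. A standard fact about expanders is verified in the appendix.

\medskip
\textbf{Notation.} Colorings are edge colorings unless stated otherwise, and logarithms are natural. Implicit constants in Theorem~\ref{thm:main} depend only on $k$ and $\Delta$, and $\tilde O$ hides an absolute power of $\log n$. We write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$. The \emph{load} of a graph homomorphism is the largest number of vertices with the same image. We use Chernoff's bound in the following form~\cite[Theorem~2.1]{JLR}: a binomial variable with mean at most $\mu$ differs from its mean by more than $\theta\mu$, where $0<\theta\le1$, with probability at most $2e^{-\theta^2\mu/3}$.

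\section{Structural results}\label{sec:structure}

A \emph{tree-partition} of $H$ is a partition of $V(H)$ into possibly empty parts, indexed by the nodes of a tree $T$, such that the ends of each edge lie in one part or in the parts of two adjacent nodes. Treewidth enters the proof only through the following lemma.

\begin{lem}\label{lem:partition}
Let $H$ be an $n$-vertex graph of maximum degree at most $\Delta$ and treewidth at most $t$, where $\Delta,t\ge1$, and let $s=4\Delta^2(t+1)$. Then $H$ has a tree-partition with parts of size at most $2s$ whose tree has maximum degree at most $4\Delta+1$ and at most $1+n/t$ nodes.
\end{lem}

This is due to Distel and Wood~\cite{DW}, with better constants; their result builds on~\cite{DO} and removes a logarithm from the version in~\cite{DKMPS}. We include a quick proof along the same lines, starting with a well-known separator property.

\begin{lem}\label{lem:separator}
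If $H$ has treewidth at most $t$, $W\subseteq V(H)$ and $q>0$, then there is a set $Y$ of at most $(t+1)|W|/q$ vertices such that each component of $H-Y$ contains at most $q$ vertices of $W$.
\end{lem}

\begin{proof}
We use induction on $|W|$, taking $Y=\varnothing$ if $|W|\le q$. Otherwise, root a tree-decomposition of width at most $t$. Choose a lowest node $x$ such that the union $Z$ of the bags at or below $x$ contains more than $q$ vertices of $W$, and let $Y_0$ be the bag of $x$. A component of $H-Y_0$ which meets $Z$ is covered by the bags at or below a single child of $x$, so it contains at most $q$ vertices of $W$. It remains to add to $Y_0$ the set given by induction for $W\setminus Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
We prove by induction on $n$ that, for every $S\subseteq V(H)$ with $|S|\le s$, there is a rooted tree-partition with parts of size at most $2s$ in which $S$ lies in the root part, every node has at most $4\Delta$ children, and every node with a child has a part of size at least $s$. Such a tree has at most $1+4\Delta n/s\le1+n/t$ nodes.

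If $n\le2s$, one part suffices. Otherwise enlarge $S$ to size exactly $s$. Lemma~\ref{lem:separator} gives a set $Y$ of size at most $2\Delta(t+1)$ such that each component of $H-Y$ contains at most $s/2$ vertices of $N(S)$. Put $B=S\cup Y$, so that $s\le|B|\le2s$. As $|N(Y)|\le s/2$, each component of $H-B$ contains at most $s$ vertices of $N(B)$.

Start with each of these components in a group of its own, and merge two groups whenever their union contains at most $s$ vertices of $N(B)$. At the end, all groups but at most one contain more than $s/2$ vertices of $N(B)$. Since $|N(B)|\le2\Delta s$, there are at most $4\Delta$ groups. Apply induction to each group, with its vertices in $N(B)$ as the prescribed set, and join the resulting roots to a new root with part $B$.
\end{proof}

\section{Proof of main result}\label{sec:proof}

We need a graph in which any positive proportion of the edges contains all small trees. Such graphs were constructed by Friedman and Pippenger~\cite{FP}. The appendix derives the exact form below from their embedding theorem.

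\begin{lem}\label{lem:expander}
For all $d\in\mathbb N$ and $\delta>0$ there is $r$ such that, for every $\tau\in\mathbb N$, some $r$-regular bipartite multigraph $X$ on $O_{d,\delta}(\tau)$ vertices has the following property. Every subgraph of $X$ with at least $\delta e(X)$ edges contains every tree with at most $\tau$ vertices and maximum degree at most $d$.
\end{lem}

\subsection{Dense models and regularity}

Dense models originate in the work of Green and Tao~\cite{GT} and were developed for random sets by Conlon and Gowers~\cite{CG}; see~\cite{ABLM,Nen} for recent treatments. The next lemma supplies them for any norm. It can be viewed as a dual form of the contraction principle of Ledoux and Talagrand~\cite[Theorem~4.12]{LT}, and it has a similar coordinate-by-coordinate proof.

\begin{lem}\label{lem:model}
Let $\Gamma$ contain each element of a finite set $E$ independently with probability $p>0$. For $S\subseteq E$ write $\widehat S=p^{-1}\mathbf 1_S$. Then every convex function $\Phi\colon\mathbb R^E\to\mathbb R$ satisfies
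\[
\E\,\max_{S\subseteq\Gamma}\ \min_{f\in[0,1]^E}\Phi(\widehat S-f)\ \le\ \E\,\Phi(\widehat\Gamma-1).
\]
\end{lem}

\begin{proof}
Suppose first that $|E|=1$. The right side is $\mu=p\Phi(1/p-1)+(1-p)\Phi(-1)$. If $\Phi(1/p-1)\ge\Phi(-1)$, take $f=1$; then $\Phi(\widehat S-1)\le\Phi(\widehat\Gamma-1)$ for all $S\subseteq\Gamma$. If not, take $f=\mathbf 1_S$. The resulting value is either $\Phi(1/p-1)$, which is now at most $\mu$, or $\Phi(0)$, which is at most $\mu$ by convexity.

For the induction step, write $E=E'\cup\{e\}$, condition on $\Gamma'=\Gamma\cap E'$, and define
\[
\Psi(z)=\max_{S'\subseteq\Gamma'}\ \min_{f'\in[0,1]^{E'}}\Phi(\widehat{S'}-f',\,z)\qquad(z\in\mathbb R).
\]
This function is convex, because both minimizing a jointly convex function over a convex set and taking a maximum preserve convexity. Requiring $f(e)$ to be chosen without knowledge of $S\cap E'$ can only increase the max--min. Thus
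\[
\max_{S\subseteq\Gamma}\ \min_{f\in[0,1]^E}\Phi(\widehat S-f)\ \le\ \max_{S\subseteq\Gamma\cap\{e\}}\ \min_{y\in[0,1]}\Psi(\widehat S(e)-y).
\]
By the one-element case, the conditional expectation of the right side is at most that of $\Psi(\widehat\Gamma(e)-1)$. Now condition on $z=\widehat\Gamma(e)-1$ instead, and apply the induction hypothesis to $\Phi(\,\cdot\,,z)$.
\end{proof}

We regularize only the dense models. The following is a dense version of~\cite[Lemma~2.3]{CNT}. We prove it with one mean-square potential, in the spirit of Duke, Lefmann and R\"odl~\cite{DLR}.

\begin{lem}\label{lem:regular}
Let $R$ have maximum degree at most $D$, let $\gamma>0$, and put $\lambda=e^{-2kD/\gamma^2}$. Suppose we are given a set $V_x$ of size $N$ for each $x\in V(R)$, and a function $f^i_{xy}\colon V_x\times V_y\to[0,1]$ for each $xy\in E(R)$ and $i\in[k]$. Then there are sets $U_x\subseteq V_x$ of size at least $\lambda N$ such that, writing $\alpha^i_{xy}$ for the mean of $f^i_{xy}$ on $U_x\times U_y$,
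\begin{equation}\label{eq:regular}
\Big|\sum_{a\in U_x,\,b\in U_y}\xi(a)\eta(b)\big(f^i_{xy}(a,b)-\alpha^i_{xy}\big)\Big|\le\gamma|U_x||U_y|
\end{equation}
for all $xy\in E(R)$, $i\in[k]$ and all $[0,1]$-valued functions $\xi,\eta$.
\end{lem}

\begin{proof}
Choose nonempty sets $U_x\subseteq V_x$ which maximize
\[
\sum_{xy\in E(R)}\sum_{i\in[k]}(\alpha^i_{xy})^2+\frac{\gamma^2}2\sum_{x\in V(R)}\log|U_x|.
\]
Replacing one $U_x$ by $V_x$ lowers the first term by at most $kD$. Hence $\frac{\gamma^2}2\log(N/|U_x|)\le kD$, that is, $|U_x|\ge\lambda N$.

If \eqref{eq:regular} fails, then by bilinearity it fails for the indicators of some $A\subseteq U_x$ and $B\subseteq U_y$. Replace $U_x$ by $A$ or $U_x\setminus A$, with probabilities proportional to their sizes, and independently replace $U_y$ by $B$ or $U_y\setminus B$ in the same way. Each mean $\alpha$ becomes a random variable $\alpha'$ with $\E\alpha'=\alpha$, so its square grows in expectation by $\E(\alpha'-\alpha)^2\ge0$. For the mean at which \eqref{eq:regular} fails we have $\E|\alpha'-\alpha|>\gamma$, so the growth exceeds $\gamma^2$. The expected drop in each of $\log|U_x|$ and $\log|U_y|$ is the entropy of a two-valued choice, hence less than $1$. So the potential increases in expectation, a contradiction.
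\end{proof}

\subsection{Key lemmas and proof of Theorem~\ref{thm:main}}

The first key lemma finds monochromatic homomorphisms of small load. The second turns them into embeddings.

\begin{lem}\label{lem:reduced}
For all $k,\Delta$ there is $D\in\mathbb N$ such that, for all $1\le t\le n$, some graph $R$ with at most $Dn/t$ vertices and maximum degree at most $D$ has the following property. Every $k$-coloring of $R$ has a color class to which each $n$-vertex graph of maximum degree at most $\Delta$ and treewidth at most $t$ admits a homomorphism of load at most $Dt$.
\end{lem}

\begin{lem}\label{lem:lift}
Let $R$ have maximum degree at most $D$ and let $s\ge2$ be an integer. There is a graph $G$ with $O_{k,\Delta,D}\big(e(R)s^{2-1/\Delta}\log^{1/\Delta}s\big)$ edges such that, for every $k$-coloring of $G$, some $k$-coloring of $R$ has the following property. If a graph of maximum degree at most $\Delta$ admits a homomorphism of load at most $s$ to a color class of $R$, then it is contained in the class of the same color in $G$.
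\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R$ from Lemma~\ref{lem:reduced}, and then $G$ from Lemma~\ref{lem:lift} with $s=Dt$. As $e(R)=O(n/t)$, the graph $G$ has $O(nt^{1-1/\Delta}\log^{1/\Delta}t)$ edges. Given a $k$-coloring of $G$, apply Lemma~\ref{lem:reduced} to the associated coloring of $R$. The color it provides contains all the required graphs in $G$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduced}}

Powers of expanders are the usual hosts for problems of this kind~\cite{Clemens,Berger}, and a related result on bounded-degree hosts for blow-ups of trees is due to Horn, Milans and R\"odl~\cite{HMR}. Here we find a monochromatic clique along a random walk and cut it into two halves. Since the halves are independent given the edge at the cut, the problem reduces to finding a tree in a dense subgraph of the expander.

\begin{proof}[Proof of Lemma~\ref{lem:reduced}]
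Put $c=\Delta+1$ and choose $\ell$ so that every $k$-coloring of $K_\ell$ contains a monochromatic $K_{2c}$. Take $r$ and $X$ from Lemma~\ref{lem:expander} with $d=4\Delta+1$, $\delta=1/(k2^\ell)$ and $\tau=\lfloor2n/t\rfloor$. Let $R$ have vertex set $V(X)\times[\ell]$, with $(x,i)$ adjacent to $(y,j)$ when $i\ne j$ and $x,y$ are at distance at most $\ell$ in $X$. Then $R$ has $O(n/t)$ vertices and maximum degree at most $\ell(r+1)^\ell$.

Fix a $k$-coloring of $R$. Let $w_1,\dots,w_\ell$ be a simple random walk in $X$, started at a uniform vertex of the first class. The vertices $(w_i,i)$ always form a copy of $K_\ell$ in $R$. So there are a color, say red, and a set $I\subseteq[\ell]$ of size $2c$ such that $Q=\{(w_i,i):i\in I\}$ is a red clique with probability at least $\delta$. Let $j$ be the $c$-th smallest element of $I$. As $X$ is regular, the step from $w_j$ to $w_{j+1}$ uses a uniform edge of $X$. Given this edge, $w_j,w_{j-1},\dots,w_1$ and $w_{j+1},\dots,w_\ell$ are independent simple random walks.

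Now sample a simple random walk from each $x\in V(X)$, all independently. If $x$ is in the class of $w_j$, index its walk as $x=w^x_j,\dots,w^x_1$ and put $Q_x=\{(w^x_i,i):i\in I,\ i\le j\}$. Otherwise index it as $x=w^x_{j+1},\dots,w^x_\ell$ and put $Q_x=\{(w^x_i,i):i\in I,\ i>j\}$. For a uniform edge $xy$ of $X$, the set $Q_x\cup Q_y$ is distributed as $Q$. We may therefore fix the walks so that $Q_x\cup Q_y$ is a red clique for at least $\delta e(X)$ edges $xy$. Call these edges \emph{good}, and number the elements of each $Q_x$ from $1$ to $c$.

Given $H$, take the tree-partition from Lemma~\ref{lem:partition}. Its tree $T$ has at most $\tau$ nodes, and we may assume it has an edge, by adding an empty part if needed. By Lemma~\ref{lem:expander}, we can identify $T$ with a tree of good edges. Color the vertices of $H$ properly with $c$ colors, and send each vertex of color $h$ in the part of $x$ to the $h$-th element of $Q_x$. Every edge of $H$ is then mapped to a red edge. A vertex $(z,i)$ can lie in $Q_x$ only if $x$ is within distance $\ell$ of $z$, so the load is at most $(r+1)^\ell\cdot8\Delta^2(t+1)=O(t)$.
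\end{proof}

\subsection{Proof of Lemma~\ref{lem:lift}}

Rather than construct an embedding, we show that each additional edge of $H$ costs at most a constant factor in the normalized number of embeddings. The induction hypothesis is what keeps the error terms small. This way of counting goes back to Rosenfeld~\cite{Ros}. We borrow it from Campos, Dahia, Marciano and Mota~\cite[Proposition~3.2]{CDMM}, who use it vertex by vertex in dense regular pairs.

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Set
\[
\rho=\frac1{4k},\qquad L=\rho^{-2\Delta^2},\qquad\gamma=\frac\rho{8L},\qquad\lambda=e^{-2kD/\gamma^2},\qquad\eps=\frac{\lambda^2\rho}{128\Delta L},\qquad K=\frac{600}{\eps^2}.
\]
Let $N=Cs$, where the integer $C=C(k,\Delta,D)$ is large enough that $N\ge\max\{2s/\lambda,\ 8/\eps,\ K\log N\}$. Put $p=(K\log N/N)^{1/\Delta}$ and $m=\lfloor p^{\Delta-1}N\rfloor$, so that $pm\ge\frac K2\log N$.

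\medskip
\textbf{A norm for small sets.} For $F\colon[N]^2\to\mathbb R$ define
\[
\|F\|=\frac1{m^2}\max_{|A|,|B|\le m}\Big|\sum_{a\in A,\,b\in B}F(a,b)\Big|.
\]
Let $A,B\subseteq[N]$ be nonempty sets of any size, let $a\in A$ and $b\in B$ be independent and uniform, and let $\xi,\eta$ be functions on $A,B$ with values in $[0,p^{1-\Delta}]$. Then
\begin{equation}\label{eq:test}
\big|\E\,\xi(a)\eta(b)F(a,b)\big|\le\frac{N^2}{|A||B|}\,\|F\|\,(1+\E\xi)(1+\E\eta).
\end{equation}
Indeed, the function $\xi'=\frac mN\,\xi/(1+\E\xi)$ has values in $[0,1]$ and sum at most $m$, so it is a convex combination of indicators of sets of size at most $m$. The same holds for the analogous function $\eta'$. Thus $|\sum\xi'(a)\eta'(b)F(a,b)|\le m^2\|F\|$, which rearranges to \eqref{eq:test}.

\medskip
\textbf{The host graph.} Let $\Gamma\subseteq[N]^2$ contain each pair independently with probability $p$. By Chernoff's bound and a union bound over at most $N^{4m}$ pairs of sets,
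\[
\Pr\big[\|\widehat\Gamma-1\|>\eps/4\big]\le N^{4m}\cdot2e^{-\eps^2pm^2/48}\le2N^{-2}.
\]
Since $\|\widehat\Gamma-1\|\le1/p\le N$ always, we get $\E\|\widehat\Gamma-1\|\le\eps/4+2/N\le\eps/2$. By Lemma~\ref{lem:model}, also $\E\max_S\min_f\|\widehat S-f\|\le\eps/2$. Fix $\Gamma$ for which these two random variables have sum at most $\eps$. Then $\|\widehat\Gamma-1\|\le\eps$, and every $S\subseteq\Gamma$ has a \emph{model} $f\colon[N]^2\to[0,1]$ with $\|\widehat S-f\|\le\eps$.

To form $G$, replace each vertex $x$ of $R$ by a copy $V_x$ of $[N]$, and each edge by a copy of the bipartite graph $\Gamma$, in either orientation. Taking $\xi=\eta=1$ in \eqref{eq:test} gives $|\Gamma|\le2pN^2$, so $G$ has the stated number of edges.

\medskip
\textbf{The coloring of $R$.} Fix a $k$-coloring of $G$. For $xy\in E(R)$ and $i\in[k]$, let $g^i_{xy}$ be $p^{-1}$ times the indicator of the edges of color $i$ between $V_x$ and $V_y$, and let $f^i_{xy}$ be its model. Apply Lemma~\ref{lem:regular} to the models to obtain sets $U_x$ and means $\alpha^i_{xy}$. As $\sum_ig^i_{xy}=\widehat\Gamma$, we have $\|\sum_if^i_{xy}-1\|\le(k+1)\eps$. So \eqref{eq:test}, with $\xi=\eta=1$ on $U_x$ and $U_y$, gives $\sum_i\alpha^i_{xy}\ge1-4(k+1)\eps/\lambda^2\ge1/2$. Give $xy$ a color $i$ with $\alpha^i_{xy}\ge1/(2k)=2\rho$.

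\medskip
\textbf{Counting embeddings.} Let $H$ have maximum degree at most $\Delta$, and let $\psi$ be a homomorphism of load at most $s$ from $H$ to the class of color $i$ in $R$. Choose $\phi$ uniformly among the injective maps with $\phi(v)\in U_{\psi(v)}$ for all $v\in V(H)$. If $uv\in E(H)$, then $\psi(u)\ne\psi(v)$. As $s\le\lambda N/2$, this has the following consequence.
\begin{itemize}
\item[$(*)$] Given $\phi$ outside $\{u,v\}$, the vertices $\phi(u)$ and $\phi(v)$ are independent and uniform in sets which make up at least half of $U_{\psi(u)}$ and $U_{\psi(v)}$, respectively.
\end{itemize}
For $e=uv\in E(H)$, let $g_e$ and $f_e$ be the values of $g^i_{\psi(u)\psi(v)}$ and $f^i_{\psi(u)\psi(v)}$ at $(\phi(u),\phi(v))$, and let $\alpha_e=\alpha^i_{\psi(u)\psi(v)}\in[2\rho,1]$. For $S\subseteq E(H)$ write $g_S=\prod_{e\in S}g_e$, $f_S=\prod_{e\in S}f_e$ and $Z(S)=\E g_S$.

\begin{claim}
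For all $S\subseteq E(H)$ and $e\in E(H)\setminus S$, we have $Z(S\cup\{e\})\ge\rho Z(S)$.
\end{claim}

Since $Z(\varnothing)=1$, the claim gives $Z(E(H))>0$. Some $\phi$ then maps every edge of $H$ to an edge of color $i$, as required.

We prove the claim by induction on $|S|$. Let $J$ be the set of edges of $S$ which meet $e$, and let $S_0$ be the set of edges of $S$ which meet no edge of $J\cup\{e\}$. Then $|J|\le2\Delta-2$ and $|S\setminus S_0|\le2\Delta^2$. Adding missing edges one at a time, the induction hypothesis yields
\begin{equation}\label{eq:induction}
Z(S')\le LZ(S)\qquad\text{whenever }S_0\subseteq S'\subseteq S.
\end{equation}

We first show that an edge $e'\in J\cup\{e\}$ can be exchanged for its model at little cost. If $S_0\subseteq S'\subseteq S\setminus\{e'\}$ and $P\subseteq E(H)\setminus\{e'\}$, then
\begin{equation}\label{eq:switch}
\big|\E[g_{S'}f_P(g_{e'}-f_{e'})]\big|\le\frac{16\eps}{\lambda^2}\,LZ(S)=\frac{\rho}{8\Delta}\,Z(S).
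\end{equation}
To see this, let $e'=uv$ and write $g_{S'}f_P=\zeta\xi\eta$, where $\xi$ collects the factors of the edges at $u$, $\eta$ those of the edges at $v$, and $\zeta$ the rest. Given $\phi$ outside $\{u,v\}$, the factor $\zeta$ is constant, while $\xi$ and $\eta$ are functions of $\phi(u)$ and $\phi(v)$, respectively. They are at most $p^{1-\Delta}$, since each end of $e'$ lies in at most $\Delta-1$ edges of $S'$. By $(*)$ and \eqref{eq:test}, the left side of \eqref{eq:switch} is at most $4\eps\lambda^{-2}\,\E[\zeta(1+\xi)(1+\eta)]$. Expand the product and bound each model factor by $1$. Each of the four terms is then at most $Z(S'')$ for some $S''$ with $S_0\subseteq S''\subseteq S$, so \eqref{eq:induction} gives \eqref{eq:switch}.

Use \eqref{eq:switch} to exchange first $e$ and then the edges of $J$ one by one, and separately to exchange only the edges of $J$. Each sequence has at most $2\Delta$ steps, so
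\begin{equation}\label{eq:two}
Z(S\cup\{e\})\ge\E[g_{S\setminus J}f_Jf_e]-\frac\rho4Z(S)\qquad\text{and}\qquad\E[g_{S\setminus J}f_J]\ge Z(S)-\frac\rho4Z(S).
\end{equation}
Finally, condition on $\phi$ outside the two ends of $e$. Then $g_{S\setminus J}$ is constant, and $f_J$ is a product of two $[0,1]$-valued functions, one for each end. By $(*)$, \eqref{eq:regular} and \eqref{eq:induction},
\begin{equation}\label{eq:dense}
\big|\E[g_{S\setminus J}f_J(f_e-\alpha_e)]\big|\le4\gamma Z(S\setminus J)\le4\gamma LZ(S)=\frac\rho2Z(S).
\end{equation}
Combining \eqref{eq:two} and \eqref{eq:dense} with $2\rho\le\alpha_e\le1$, we obtain $Z(S\cup\{e\})\ge(\alpha_e-\rho)Z(S)\ge\rho Z(S)$. This proves the claim, and with it the lemma.
\end{proof}

\appendix
\section{Appendix}

We deduce Lemma~\ref{lem:expander} from the following theorem by the usual first moment argument.

\begin{thm}[Friedman and Pippenger~\cite{FP}]\label{thm:FP}
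If $|N(S)|\ge(d+1)|S|$ for every set $S$ of at most $2\tau-2$ vertices in a nonempty graph, then the graph contains every tree with at most $\tau$ vertices and maximum degree at most $d$.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Put $r=\lceil8(d+2)/\delta\rceil$ and $M=400r^2(d+2)\tau$. Let $X$ be the union of $r$ independent uniform perfect matchings between two sets of size $M$. Edges and degrees are counted with multiplicity.

Given a set $Z$ of $z\le2(d+2)\tau$ vertices, reveal one at a time the at most $rz$ edges at its vertices in the first class. Whatever happened before, each of them ends in $Z$ with probability at most $z/(M-z)\le2z/M$. So the probability that some nonempty such $Z$ spans at least $2|Z|$ edges is at most
\[
\sum_{z=1}^{2(d+2)\tau}\binom{2M}z\binom{rz}{2z}\Big(\frac{2z}M\Big)^{2z}\le\sum_{z=1}^{2(d+2)\tau}\Big(\frac{2e^3r^2z}M\Big)^z\le\sum_{z\ge1}4^{-z}<1.
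\]
Fix $X$ for which this does not happen. Any subgraph with at least $\delta rM$ edges has a nonempty subgraph $F$ of minimum degree at least $\delta r/2\ge4(d+2)$. Suppose that $|S|\le2\tau$ and $|N(S)|<(d+1)|S|$ in $F$. Then $Z=S\cup N(S)$ has fewer than $(d+2)|S|$ vertices and spans at least $2(d+2)|S|>2|Z|$ edges, which is impossible. Hence Theorem~\ref{thm:FP} applies to the simple graph underlying $F$.
\end{proof}

\end{document}
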